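\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\pf}{\noindent\underline{\emph{Proof:}}\ }
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}{{\rm cb}}
\newcommand{\op}{{\rm op}}
\newcommand{\Mat}{{\rm Mat}(d,\mathbb C)}
\title{Riesz projections for Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Artin groups for which the M.~Riesz theorem holds, that is, for which the projection onto the positive monoid is bounded on the noncommutative $L_p$-space of the group for some $p\neq2$. They are exactly the right-angled ones. For these the projection is completely bounded for all $1<p<\infty$, as a consequence of a three-term identity on oriented trees. For every other Artin group, including the braid groups $B_n$ with $n\geq3$, there is an element of the reduced $C^*$-algebra whose projection belongs to no $L_q$ with $q>2$.
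\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\emph{The Riesz projection}
\begin{equation}\label{P}
P\Big(\sum_{g\in G}f(g)\la_g\Big)=\sum_{g\in G^+}f(g)\la_g
\end{equation}
is defined for any submonoid $G^+$ of a countable group $G$, where $\la$ is the left regular representation. Let $L_p(\hat G)$ be the noncommutative $L_p$-space of the group von Neumann algebra (see the Appendix). The Hardy space $H_p$ is the closed span of $\{\la_g:g\in G^+\}$ in $L_p(\hat G)$, and $P$ is the orthogonal projection onto $H_2$. For $G=\mathbb Z$ and $G^+=\mathbb N$ the theorem of M.~Riesz \cite{Riesz} says that $P$ is bounded for all $1<p<\infty$.

This remains true when $G^+$ is the cone of a \emph{total} left-invariant order; see \cite{Rand} for the setting of subdiagonal algebras and \cite[Theorem C]{GPX} for the statement on groups. Partial orders are more delicate. The cone $\mathbb N^k\subset\mathbb Z^k$ is handled one variable at a time, but with infinitely many variables $P$ does not even map $L_\infty$ into $L_q$ for any $q>2$ \cite{KQSS}.

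\emph{Cotlar identities.} Cotlar \cite{Cotlar} proved the Riesz theorem by a quadratic identity which passes from $L_p$ to $L_{2p}$. Mei and Ricard \cite{MR} found such an identity for Fourier multipliers on free groups which depend on the first letter of a word. Gonz\'alez-P\'erez, Parcet and Xia \cite{GPX} wrote it as a closed condition on the symbol and extended it to groups acting on trees. Symbols depending on a bounded number of syllables are treated in \cite{MRX}, and graph products in \cite{LX}. Positivity of a word is a condition on all of its letters, so it is not a symbol of these types.

In the negative direction, Bo\.zejko and Fendler \cite{BF} showed that truncations to balls in a free group are not uniformly bounded when $|1/p-1/2|>1/6$. Radial symbols on free groups were recently used in \cite{GPPW,Arh} to separate Fourier multipliers from Schur multipliers.

\emph{Artin monoids.} Let $S$ be a finite set, and let $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for distinct $s,t\in S$. The Artin group $A$ has generators $S$ and relations
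\begin{equation}\label{artin}
\underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\qquad(m_{st}<\infty).
\end{equation}
We write $A^+$ for the submonoid generated by $S$. The group is \emph{right-angled} if every $m_{st}$ equals $2$ or $\infty$. The pairs $(A,A^+)$ are the standard noncommutative analogues of $(\mathbb Z^k,\mathbb N^k)$, and they include the braid groups with their positive braids. Braid groups and right-angled Artin groups are left-orderable, but the resulting Hilbert transforms do not single out $A^+$. To our knowledge it has not been decided in the literature which Artin monoids satisfy the Riesz theorem, even in the case of positive braids on three strands.

\vskip2mm
\emph{Purpose of the paper.} We give the complete answer.

\begin{theorem}\label{main}
For an Artin group $A$ and $G^+=A^+$ the following are equivalent:

(a) $A$ is right-angled;

(b) $P$ is completely bounded on $L_p(\hat A)$ for all $1<p<\infty$;

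(c) $P$ is bounded on $L_p(\hat A)$ for some $p\in(1,\infty)$, $p\neq2$;

(d) $H_p$ is the range of a completely bounded projection on $L_p(\hat A)$ for some $p\in(1,\infty)$, $p\ne2$;

(e) $P$ maps the reduced $C^*$-algebra $C^*_r(A)$ into $L_q(\hat A)$ for some $q>2$.
\end{theorem}

The same dividing line is known for a different property, amenability in the sense of Nica \cite{LL}. The proof of the theorem has three parts.

\noindent{\bf 1. Three-term identity on oriented trees.} For a tree with oriented edges we construct a random $\{0,1\}$-valued kernel satisfying
\begin{equation}\label{intro3}
K(x,v)K(y,v)=K(x,y)K(y,v)+K(y,x)K(x,v)-K(x,y)K(y,x),\qquad x\neq y.
\end{equation}
This is the Cotlar condition of \cite{GPX}. The new ingredient is the kernel, which records how a geodesic \emph{first} goes against the orientation. It follows that for any group acting on an oriented tree the indicator of directed geodesics is a completely bounded $L_p$-multiplier.

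\noindent{\bf 2. Right-angled Artin monoids.} Here positivity can be tested on finitely many trees. We obtain
\begin{equation}\label{bound}
\|P\|_{\cb}\leq(3p_*^2)^{\kappa}\quad\text{on }L_p(\hat A),\qquad p_*=\max\Big(p,\frac p{p-1}\Big),
\end{equation}
where $\kappa$ is the chromatic number of the graph on $S$ whose edges are the pairs with $m_{st}=2$.

\noindent{\bf 3. Artin monoids with a braid relation.} If $3\leq m_{st}<\infty$, then $A$ contains a copy of $F_2\times\mathbb Z$ on which $A^+$ cuts out a cone. On suitable test functions $P$ becomes the classical Riesz projection in a weighted space on the circle. Using long products of free elements, we make the weight bounded on one arc and arbitrarily large on another.

\section{Three-term identity on oriented trees}

Let a countable group $G$ act on a countable tree $T$, preserving an orientation of its edges. We do not assume that $T$ is locally finite, and we make no assumption on the stabilizers. An edge of the geodesic $[x,v]$ is \emph{forward} if the path from $x$ to $v$ follows its orientation, and \emph{backward} otherwise. The geodesic is \emph{directed} if it has no backward edge. This includes the case $x=v$.

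\noindent{\bf Two kernels.} Attach to the edges $e$ of $T$ independent random variables $\omega_e$, uniform on $[0,1]$. They are almost surely distinct. The group $G$ acts on the underlying probability space $\Omega$ by permuting coordinates, and hence on $L_\infty(\Omega)$ by automorphisms $\alpha_g$ with $\alpha_g(\omega_e)=\omega_{ge}$.

Suppose that $[x,v]$ begins with a forward edge but is not directed. Let $e'$ be its first backward edge, and let $e$ be the edge just before $e'$. Both edges point to the same vertex. Define $K_0(x,v),K_1(x,v)\in L_\infty(\Omega)$ by the table
\begin{equation}\label{table}
\begin{array}{l|c|c}
 & K_0(x,v) & K_1(x,v)\\ \hline
[x,v]\text{ is directed} & 1 & 1\\
[x,v]\text{ begins with a backward edge} & 0 & 0\\
\text{otherwise} & 1 & {\bf 1}\{\omega_{e'}>\omega_e\}
\end{array}
\end{equation}
Both kernels satisfy $\alpha_gK(x,v)=K(gx,gv)$.

\begin{prop}\label{three}
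For $K=K_0$ or $K=K_1$ and all vertices $x,y,v$, almost surely
\begin{equation}\label{id}
\big(K(x,v)-K(x,y)\big)\big(K(y,v)-K(y,x)\big)=\delta_{xy}\big(1-K(x,v)\big).
\end{equation}
\end{prop}

\pf For $x=y$ this follows from $K(x,x)=1$ and $K^2=K$. Let $x\neq y$. We must show that one of the two factors vanishes.

The kernel $K_0$ is of the type studied in \cite{MR,GPX}. If $[x,v]$ and $[x,y]$ have the same first edge, the first factor vanishes. Otherwise $x\in[y,v]$. Then $[y,v]$ and $[y,x]$ have the same first edge, and the second factor vanishes.

For $K=K_1$ we consider the sequence of forward and backward edges along $[x,y]$. Since (\ref{id}) is symmetric in $x$ and $y$, there are three cases.

\emph{Case 1: some backward edge precedes some forward edge.} Let $e$ be the first backward edge and $e'$ the last forward edge of $[x,y]$. Then $e$ precedes $e'$, and $e'$ is the first backward edge of $[y,x]$. The value of $K$ is determined by the part of a geodesic up to and including its first backward edge. So if $[x,v]$ contains $e$, then $K(x,v)=K(x,y)$. If it does not, then $[y,v]$ contains $e$, hence also $e'$, and $K(y,v)=K(y,x)$.

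\emph{Case 2: $[x,y]$ is directed.} Here $K(x,y)=1$ and $K(y,x)=0$, so we need the implication
\begin{equation}\label{imp}
K(y,v)=1\ \Longrightarrow\ K(x,v)=1.
\end{equation}
If $K(y,v)=1$, then either $v=y$ or $[y,v]$ begins with a forward edge. In both cases $[x,v]$ is the concatenation of $[x,y]$ and $[y,v]$, and $K(x,v)=K(y,v)$.

\emph{Case 3: $[x,c]$ and $[y,c]$ are directed for an interior vertex $c$ of $[x,y]$.} Let $e$ and $e'$ be the last edges of $[x,c]$ and $[y,c]$. By symmetry we may assume $\omega_e<\omega_{e'}$. Then $K(x,y)=1$ and $K(y,x)=0$, and again we need (\ref{imp}). Let $K(y,v)=1$. If $[x,v]$ contains $e'$, then $K(x,v)=K(x,y)=1$. Otherwise $[y,v]$ reaches $c$ through $e'$, and one of the following holds.
\begin{itemize}
\item $v=c$, or $[c,v]$ begins with a forward edge. Then $[x,v]$ passes through $c$, and $K(x,v)=K(y,v)=1$.
\item $[c,v]$ begins with a backward edge $e''$. Since $K(y,v)=1$, we have $\omega_{e''}>\omega_{e'}>\omega_e$. Thus $e''\neq e$, the geodesic $[x,v]$ enters $c$ through $e$ and leaves through $e''$, and $K(x,v)=1$. \hfill$\blacksquare$
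\end{itemize}

\noindent{\bf Operator form.} Fix a vertex $o$ and an integer $d\geq1$. Let
$$\mathcal M=\big(L_\infty(\Omega)\otimes\Mat\big)\rtimes_\alpha G$$
be the crossed product with its canonical tracial state. For $K=K_0$ or $K_1$ define, on finite sums with coefficients $\xi_g\in L_\infty(\Omega)\otimes\Mat$,
\begin{equation}\label{H}
H\Big(\sum_g\xi_g\la_g\Big)=\sum_gK(o,go)\,\xi_g\la_g,\qquad H^\op(f)=H(f^*)^*.
\end{equation}
By equivariance, $H^\op(\xi\la_g)=K(go,o)\,\xi\la_g$. Let $E$ be the trace-preserving conditional expectation which keeps only the terms with $go=o$. The next argument is the Cotlar iteration in the form given in \cite{MR}.

\begin{prop}\label{iter}
For every finite sum $f$,
\begin{equation}\label{cot}
Hf\,(Hf)^*=H\big(f\,(Hf)^*\big)+H^\op\big(Hf\cdot f^*\big)-HH^\op(ff^*)+E\big((f-Hf)f^*\big).
\end{equation}
The norm $c_p$ of $H$ on $L_p(\mathcal M)$ satisfies $c_p\leq p_*^2$ for $1<p<\infty$.
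\end{prop}

\pf Each term is sesquilinear in the two copies of $f$. So we may replace the first copy by $f_1=\xi\la_g$ and the second, starred, copy by $f_2=\eta\la_h$. Put $k=gh^{-1}$, $x=o$, $y=ko$ and $v=go$. Then $f_1f_2^*=\xi\,\alpha_k(\eta^*)\la_k$, and $\alpha_kK(o,ho)=K(y,v)$. Hence the five terms of (\ref{cot}), without their signs, are the multiples of $f_1f_2^*$ by
\begin{gather*}
K(x,v)K(y,v),\qquad K(x,y)K(y,v),\qquad K(y,x)K(x,v),\\
K(x,y)K(y,x),\qquad \delta_{xy}\big(1-K(x,v)\big).
\end{gather*}
So (\ref{cot}) is the expanded form of (\ref{id}).

The map $H$ is an orthogonal projection on $L_2(\mathcal M)$, so $c_2\le1$. The maps $H$ and $H^\op$ have equal norms on each $L_p$. Suppose that $c_p\leq c$ with $c\geq1$. Let $\|f\|_{2p}=1$ and $u=\|Hf\|_{2p}$, which is finite. From (\ref{cot}) and H\"older's inequality,
$$u^2\leq 2cu+c^2+(1+u)\leq 3cu+2c^2,$$
and therefore $u\leq4c$. By induction $c_{2^j}\leq4^{j-1}$. Interpolation gives $c_p\leq p^2$ for $p\geq2$. Since $H$ is self-adjoint on $L_2$, duality gives the range $p<2$. \hfill$\blacksquare$

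\begin{prop}\label{tree}
Put $D(g)=1$ if $[o,go]$ is directed and $D(g)=0$ otherwise. For $1<p<\infty$ the Fourier multiplier $\la_g\mapsto D(g)\la_g$ is completely bounded on $L_p(\hat G)$, with cb-norm at most $3p_*^2$.
\end{prop}

\pf Integration of the coefficients over $\Omega$ is a trace-preserving conditional expectation from $\mathcal M$ onto the subalgebra generated by $\Mat$ and the $\la_g$. Restrict $H$ to this subalgebra and compose it with this expectation. We get the Fourier multiplier with symbol $\int_\Omega K(o,go)$. By Proposition \ref{iter}, which is uniform in $d$, its cb-norm is at most $p_*^2$. The event in the last row of (\ref{table}) has probability $1/2$. Hence, row by row,
$$D(g)=2\int_\Omega K_1(o,go)-K_0(o,go),$$
and the bound follows. \hfill$\blacksquare$

\section{Right-angled Artin monoids}

\begin{prop}\label{raag}
If $A$ is right-angled, then (\ref{bound}) holds for all $1<p<\infty$.
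\end{prop}

\pf For $U\subset S$ let $A_U$ be the subgroup generated by $U$. For $s\in S$ put ${\rm lk}(s)=\{t:m_{st}=2\}$.

Let $I\subset S$ be a set with $m_{st}=\infty$ for all distinct $s,t\in I$. Then ${\rm lk}(s)\subset S\setminus I$ for $s\in I$. The presentation (\ref{artin}) exhibits $A$ as a multiple HNN extension of $A_{S\setminus I}$, whose stable letters $s\in I$ centralize the subgroups $A_{{\rm lk}(s)}$. Let $T_I$ be its Bass--Serre tree \cite{Serre}. The vertices are the cosets $gA_{S\setminus I}$, and $o=A_{S\setminus I}$. For each $s\in I$ and each coset $gA_{{\rm lk}(s)}$ there is an edge, which we orient from $go$ to $gso$. Let $D_I$ be the corresponding symbol from Proposition \ref{tree}.

Take a word of minimal length in $S\cup S^{-1}$ representing $g$. It traces a path from $o$ to $go$, with a forward edge for each letter in $I$ and a backward edge for each letter in $I^{-1}$. If this path backtracked, the word would contain a subword $s^{\pm1}us^{\mp1}$ with $s\in I$ and $u$ representing an element of $A_{{\rm lk}(s)}$. That subword equals $u$ in $A$, which contradicts minimality. So the path is the geodesic $[o,go]$. Thus $D_I(g)=1$ if and only if the word has no letter in $I^{-1}$.

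The exponent sum of a word depends only on the element it represents. So if $g\in A^+$, then every word of minimal length for $g$ is positive. Partition $S$ into sets $I_1,\dots,I_\kappa$ of the above kind. Then
$${\bf 1}_{A^+}=D_{I_1}D_{I_2}\cdots D_{I_\kappa},$$
and it remains to apply Proposition \ref{tree}. \hfill$\blacksquare$

Since one projection works for all exponents, the usual consequences follow for right-angled $A$. The dual of $H_p$ is $H_{p/(p-1)}$ under the pairing $\tau(fh^*)$, and the spaces $H_p$, $1<p<\infty$, form a complex interpolation scale, in both cases with equivalent norms.

{\bf Remark.} The bound (\ref{bound}) does not involve the number of generators. Some dependence on the graph is necessary. If $k$ generators commute pairwise, then restricting to $\mathbb Z^k$ and using \cite{HV} gives $\|P\|\geq(\sin(\pi/p))^{-k}$. We do not know whether $\|P\|$ can be bounded in terms of $p$ and the clique number alone.

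\section{Artin monoids with a braid relation}

In this section $s,t\in S$ and $3\leq m=m_{st}<\infty$. We use two known theorems.
\begin{itemize}
\item Two positive words are equal in $A$ only if one is obtained from the other by applying the relations (\ref{artin}) to subwords \cite{Paris}.
\item The squares $s^2$ and $t^2$ freely generate a free group. This is a special case of the Tits conjecture, proved in \cite{CP}.
\end{itemize}

\noindent{\bf A cone in $F_2\times\mathbb Z$.} Let $\Delta$ be the element given by either side of (\ref{artin}), and put
$$a=s^2,\qquad b=t^2,\qquad z=\Delta^2.$$
Conjugation by $\Delta$ fixes or exchanges $s$ and $t$, so $z$ commutes with both. The element $z$ has infinite order because its exponent sum is positive. No nontrivial power of $z$ lies in $F_2=\langle a,b\rangle$, since $F_2$ has trivial center. Therefore
$$\Gamma=\langle a,b,z\rangle\cong F_2\times\mathbb Z.$$

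\begin{prop}\label{cone}
Let $w\in F_2$ be a reduced word in the letters $a,a^{-1},b$, and let $\nu(w)$ be the number of its letters $a^{-1}$. Then
\begin{equation}\label{coneeq}
wz^k\in A^+\quad\Longleftrightarrow\quad k\geq\nu(w).
\end{equation}
\end{prop}

\pf Let $B=tst\cdots$ be the alternating word of length $m-1$ beginning with $t$, and let $\bar B$ be its reversal. Then $sB=\Delta=\bar Bs$, so
$$a^{-1}z=s^{-1}\Delta^2s^{-1}=B\bar B.$$
Replace the letters $a,b,a^{-1}$ of $w$ by the blocks $ss$, $tt$, $B\bar B$ respectively. The result is a positive word $U$ representing $wz^{\nu(w)}$. This proves that $wz^k\in A^+$ for $k\geq\nu(w)$.

The block $B\bar B$ begins and ends with $t$, and its two middle letters are equal. It is never adjacent to a block $ss$, because $w$ is reduced. Cut $U$ between every two equal adjacent letters. The pieces are then among $s$, $t$, $st$, $ts$, $B$, $\bar B$, and all of these are shorter than $m$. So $U$ has no alternating subword of length $m$, and no relation (\ref{artin}) applies to it. By \cite{Paris}, $U$ is the only positive word representing $wz^{\nu(w)}$.

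If $wz^k\in A^+$ for some $k<\nu(w)$, then $wz^{\nu(w)}=(wz^k)\Delta^{2(\nu(w)-k)}$ is also represented by a positive word which contains an alternating subword of length $m$. This is a contradiction. \hfill$\blacksquare$

\noindent{\bf Reduction to a weight on the circle.} Let $f=\sum_wf(w)\la_w$ be an absolutely convergent sum over words as in Proposition \ref{cone}. Let $\chi(\theta)=\sum_l\hat\chi(l)e^{il\theta}$ be an absolutely convergent Fourier series. Put
\begin{equation}\label{F}
F=\sum_{w,l}f(w)\hat\chi(l)\,\la\big(wz^{\nu(w)+l}\big),\qquad f_\theta=\sum_wf(w)e^{i\theta\nu(w)}\la_w.
\end{equation}
The Fourier transform in $z$ identifies the von Neumann algebra of $\Gamma$ with the bounded functions on the circle taking values in that of $F_2$. It takes $F$ to the function $\chi(\theta)f_\theta$. By (\ref{coneeq}), $P$ keeps exactly the terms of $F$ with $l\geq0$. So $PF$ goes to $\chi_+(\theta)f_\theta$, where $\chi_+(\theta)=\sum_{l\geq0}\hat\chi(l)e^{il\theta}$. Consequently
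\begin{equation}\label{weight}
\|F\|_\infty=\sup_\theta|\chi(\theta)|\,\|f_\theta\|_\infty,\qquad
\|PF\|_q^q=\int_{-\pi}^{\pi}|\chi_+(\theta)|^q\,\|f_\theta\|_q^q\,\frac{d\theta}{2\pi}.
\end{equation}
We look for $f$ such that $f_\theta$ is bounded on one arc and large on another.

\noindent{\bf Two bumps.} For $0<\eps\leq1/10$ put $r=1-\eps$ and
\begin{equation}\label{beta}
\beta(u)=\frac{r-u}{1-ru}-1=-\frac{\eps(1+u)}{1-ru}.
\end{equation}
This function is holomorphic near the closed unit disc, and $\beta(0)=-\eps$. On the unit circle $|1+\beta|=1$, so $|\beta|\leq2$ and $|\beta|^2=-2\,{\rm Re}\,\beta$. In particular $\|\beta\|_2^2=2\eps$, all norms on the circle being taken for the normalized Lebesgue measure. For real $\psi$ and $|u|=1$ define
\begin{equation}\label{V}
V_\psi(u)=\frac{1+\beta(u)+\overline{\beta(e^{-i\psi}u)}}{\sqrt{1+2\eps^2}}.
\end{equation}
The numerator is the constant $1$ with two bumps of width about $\eps$, located at $u=1$ and $u=e^{i\psi}$. Its modulus is close to $1$ unless the bumps meet. Replacing $\psi$ by $\psi+\theta$ multiplies the Fourier coefficient of $u^{-k}$ by $e^{ik\theta}$ for each $k\geq1$, and leaves the other coefficients unchanged.

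\begin{prop}\label{bumps}
We have $\|V_\psi\|_2=1$ and $|V_\psi|^2\leq9$. The variance $\sigma(\psi)=\|V_\psi\|_4^4-1\geq0$ of $|V_\psi|^2$ satisfies
\begin{equation}\label{var}
\sigma(\psi)\leq200\,\eps^3\quad\text{for }1\leq\psi\leq3,\qquad\quad\sigma(\psi)\geq\eps/200\quad\text{for }|\psi|\leq\eps.
\end{equation}
\end{prop}

\pf Put $h(u)=\beta(u)\beta(e^{-i\psi}u)$. Using $|\beta|^2=-2\,{\rm Re}\,\beta$ for both bumps, we find
$$(1+2\eps^2)\,|V_\psi|^2=1+2\,{\rm Re}\,h.$$
The function $h$ is holomorphic, $h(0)=\eps^2$ and $|h|\leq4$. This gives the first two claims, and also
\begin{equation}\label{sig}
\sigma(\psi)=\frac{2\big(\|h\|_2^2-\eps^4\big)}{(1+2\eps^2)^2}.
\end{equation}

If $1/2\leq|\phi|\leq\pi$, then $|1-re^{i\phi}|\geq\sin(1/2)$, and hence $|\beta(e^{i\phi})|\leq5\eps$. For $1\leq\psi\leq3$ and any $u$ on the circle, this estimate applies to at least one of the two factors of $h(u)$. Thus $\|h\|_2^2\leq25\eps^2\cdot2\|\beta\|_2^2=100\,\eps^3$, which proves the upper bound.

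If $|\phi|\leq2\eps$, then $|1-re^{i\phi}|\leq3\eps$ and $|1+e^{i\phi}|\geq1$, so $|\beta(e^{i\phi})|\geq1/3$. For $|\psi|\leq\eps$ it follows that $|h|\geq1/9$ on an arc of length $2\eps$. Thus $\|h\|_2^2\geq\eps/(81\pi)$. Since $\eps^4\leq\eps/1000$ and $(1+2\eps^2)^2\leq1.05$, formula (\ref{sig}) gives the lower bound. \hfill$\blacksquare$

\noindent{\bf Free products of bumps.} In a product of free factors the variances add up. This turns the gap between $\eps^3$ and $\eps$ in (\ref{var}) into unboundedness.

\begin{prop}\label{blow}
There is a sequence $F_n$ with absolutely summable coefficients supported in $\Gamma$ such that $\|F_n\|_\infty\leq300$ and
\begin{equation}\label{growth}
\|PF_n\|_q\geq\gamma_q\,n^{1/2-1/q},\qquad 2<q\leq4,
\end{equation}
with $\gamma_q>0$. Moreover, there is $F\in C^*_r(A)$ such that $PF\notin L_q(\hat A)$ for every $q>2$.
\end{prop}

\pf Let $n\geq10$, $\eps=1/n$ and $N=n^3$. Let $\psi_1,\dots,\psi_N$ be a list in which each of the numbers $1/n,2/n,\dots,1$ occurs $n^2$ times. Put
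\begin{equation}\label{f}
f=V_{\psi_1}(\la_a)\la_b\,V_{\psi_2}(\la_a)\la_b\cdots V_{\psi_N}(\la_a)\la_b.
\end{equation}
This is an absolutely convergent sum over the reduced words $w=a^{k_1}b\cdots a^{k_N}b$, and $\nu(w)=\sum_j\max(-k_j,0)$. By the observation following (\ref{V}), $f_\theta$ is obtained from $f$ by replacing each $\psi_j$ by $\psi_j+\theta$. Hence
$$f_\theta=x_1x_2\cdots x_N\,\la_b^N,\qquad x_j=V_{\psi_j+\theta}\big(\la(b^{j-1}ab^{1-j})\big).$$

The elements $b^{j-1}ab^{1-j}$ freely generate a free group. So the $x_j$ are $*$-free, and $x_j^*x_j$ has the distribution of $|V_{\psi_j+\theta}|^2$ on the circle. Proposition \ref{free} of the Appendix applies to $Y=f_\theta f_\theta^*$ and gives
\begin{equation}\label{Y}
\tau(Y^2)=1+\Sigma(\theta),\qquad\|Y\|_\infty\leq400\big(1+\Sigma(\theta)\big),\qquad\Sigma(\theta)=\sum_{j=1}^N\sigma(\psi_j+\theta).
\end{equation}

For $1\leq\theta\leq2$ all the numbers $\psi_j+\theta$ lie in $[1,3]$. By (\ref{var}), $\Sigma(\theta)\leq200N\eps^3=200$, and so
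\begin{equation}\label{good}
\|f_\theta\|_\infty\leq\sqrt{400\cdot201}<300,\qquad1\leq\theta\leq2.
\end{equation}

For $-1\leq\theta\leq0$ at least $n^2$ indices satisfy $|\psi_j+\theta|\leq\eps$. By (\ref{var}), $\Sigma(\theta)\geq n/200$. For $2<q\leq4$ we have $\tau(Y^2)\leq\|Y\|_\infty^{2-q/2}\tau(Y^{q/2})$. Together with (\ref{Y}) this gives
\begin{equation}\label{bad}
\|f_\theta\|_q^q=\tau(Y^{q/2})\geq\frac{(1+\Sigma(\theta))^{q/2-1}}{400}\geq\frac{(n/200)^{q/2-1}}{400},\qquad-1\leq\theta\leq0.
\end{equation}

Fix a smooth nonzero function $\chi$ on the circle, supported in the arc $[1,2]$, with $0\leq\chi\leq1$. Since $\hat\chi(0)>0$, the function $\chi_+$ is a nonzero element of the disc algebra. It therefore does not vanish identically on the arc $[-1,0]$. Define $F_n$ by (\ref{F}). Then (\ref{weight}) and (\ref{good}) give $\|F_n\|_\infty\leq300$, while (\ref{weight}) and (\ref{bad}) give (\ref{growth}).

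Finally, for $F\in C^*_r(A)$ the quantity $\|PF\|_q\in[0,\infty]$ is the supremum of the continuous seminorms $|\tau(PF\cdot h^*)|$, taken over finite sums $h$ with $\|h\|_{q/(q-1)}\leq1$. So for integers $j,k\geq1$ the set $\{F:\|PF\|_{2+1/j}\leq k\}$ is closed, convex and symmetric. By (\ref{growth}) it has empty interior. By Baire's theorem some $F$ lies outside all these sets. \hfill$\blacksquare$

\noindent{\bf Other projections.} A standard averaging argument shows that no other completely bounded projection can take the place of $P$.

\begin{prop}\label{compl}
For $1<p<\infty$, $p\neq2$, there is no completely bounded projection of $L_p(\hat A)$ onto $H_p$.
\end{prop}

\pf Let $Q$ be such a projection, and let $p'=p/(p-1)$. If $g\in A^+$, then $Q\la_g=\la_g$. If $g\notin A^+$, then every element of $H_p$ has zero coefficient at $g$. Thus $\tau(Q(\la_g)\la_g^*)={\bf 1}_{A^+}(g)$.

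Let $f=\sum f(g)\la_g$ and $h=\sum h(g)\la_g$ be finite sums over $\Gamma$. Since $\Gamma$ is residually finite, it has a finite quotient into which the union of their supports injects. Let $\pi$ be the regular representation of this quotient, with normalized trace ${\rm tr}$. The homomorphism $\iota:\la_g\mapsto\la_g\otimes\pi(g)$ preserves the trace, so it is isometric for all $L_p$-norms. We have
$$(\tau\otimes{\rm tr})\big((Q\otimes{\rm id})(\iota f)\cdot(\iota h)^*\big)=\sum_gf(g)\overline{h(g)}\,\tau\big(Q(\la_g)\la_g^*\big)=\tau(Pf\cdot h^*).$$
Hence $|\tau(Pf\cdot h^*)|\leq\|Q\|_\cb\|f\|_p\|h\|_{p'}$. So $P$ is bounded on $L_p(\hat\Gamma)$ and on $L_{p'}(\hat\Gamma)$. One of these exponents exceeds $2$, which contradicts (\ref{growth}). \hfill$\blacksquare$

\noindent\underline{\emph{Proof of Theorem \ref{main}:}} Proposition \ref{raag} shows that (a) implies (b), and (b) clearly implies (c) and (d). If (c) holds, then by duality it holds with some $p>2$, and this gives (e). If $A$ is not right-angled, then (e) fails by Proposition \ref{blow} and (d) fails by Proposition \ref{compl}. \hfill$\blacksquare$

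{\bf Remark.} The theorem has a purely group-theoretic consequence. By \cite[Theorem C]{GPX}, the indicator of the cone of any total left-invariant order is a bounded $L_p$-multiplier for $1<p<\infty$. Bounded multipliers form an algebra which is stable under left and right translations. So if $A$ is not right-angled, then $A^+$ is not a finite Boolean combination of translates of such cones. In particular, for $n\geq3$ no finite family of left orders on $B_n$ detects positivity of braids.

\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Noncommutative $L_p$-spaces}

For a von Neumann algebra $\mathcal M$ with a faithful normal tracial state $\tau$, the space $L_p(\mathcal M)$ is the completion of $\mathcal M$ in the norm
\begin{equation}
\|f\|_p=\tau\big((ff^*)^{p/2}\big)^{1/p},\qquad1\leq p<\infty,
\end{equation}
and $\|f\|_\infty$ is the operator norm. These norms increase with $p$. H\"older's inequality, duality and complex interpolation hold as in the commutative case. Trace-preserving inclusions are isometric, and trace-preserving conditional expectations are contractive. See \cite{PX} for these facts.

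We write $L_p(\hat G)$ when $\mathcal M$ is generated by the operators $\la_g=\la(g)$, $g\in G$, with $\tau(\la_g)=\delta_{g,1}$. The norm closure of their span is $C^*_r(G)$. For a map $Q$ on $L_p(\mathcal M)$, the number $\|Q\|_\cb$ is the supremum over $d$ of the norms of $Q\otimes{\rm id}$ on $L_p(\mathcal M\otimes\Mat)$.

\subsection{Products of free elements}

For a bounded positive $y$ with $\tau(y)=1$ put
\begin{equation}
\Psi_y(\zeta)=\sum_{k\geq1}\tau(y^k)\zeta^k,\qquad S_y(w)=\frac{1+w}{w}\,\Psi_y^{-1}(w),
\end{equation}
where $\Psi_y^{-1}$ is the inverse germ at $0$. Voiculescu's theorem \cite{Voi} states that if $y$ and $y'$ are free, then the $S$-transform of $y^{1/2}y'y^{1/2}$ equals $S_yS_{y'}$.

Kargin \cite{Kargin} used the $S$-transform to bound the norm of a long product of free elements in terms of the number of factors. We need a version in which this number is replaced by the total variance, so we include a proof.

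\begin{prop}\label{free}
Let $x_1,\dots,x_N$ be $*$-free, and suppose that $y_j=x_j^*x_j$ satisfies $\tau(y_j)=1$ and $\|y_j\|_\infty\leq9$. Put $\Sigma=\sum_j\big(\tau(y_j^2)-1\big)$ and $Y=x_1\cdots x_Nx_N^*\cdots x_1^*$. Then
\begin{equation}
\tau(Y^2)=1+\Sigma,\qquad\|Y\|_\infty\leq400\,(1+\Sigma).
\end{equation}
\end{prop}

\pf Consider first one factor $y=y_j$, with variance $\sigma=\tau((y-1)^2)$. For $|\zeta|\leq1/100$ the resolvent $R=(1-\zeta y)^{-1}$ satisfies $\|R-1\|_\infty\leq1/10$. Since $\tau(y^2)\leq9$,
$$|\Psi_y(\zeta)-\zeta|=|\zeta^2\tau(y^2R)|\leq|\zeta|/10.$$
By Rouch\'e's theorem, $\zeta=\Psi_y^{-1}(w)$ is holomorphic for $|w|<9/1000$, with $|\zeta|<1/100$ and $|\zeta|\leq10|w|/9$.

We have $\Psi_y=\zeta\,\tau(yR)$ and $1+\Psi_y=\tau(R)$. Also $\tau(y-1)=0$ and $R-(1-\zeta)^{-1}=\zeta(y-1)R/(1-\zeta)$. Therefore
\begin{equation}\label{S}
\frac1{S_y(w)}=\frac{\tau(yR)}{\tau(R)}=1+\frac{\zeta\,\tau\big((y-1)^2R\big)}{(1-\zeta)\,\tau(R)}.
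\end{equation}
It follows that $1/S_y$ is holomorphic for $|w|<9/1000$, and
\begin{equation}\label{Sest}
1/S_y(w)=1+\sigma w+O(w^2),\qquad|1/S_y(w)|\leq1+3\sigma|w|.
\end{equation}

By traciality and Voiculescu's theorem, $S_Y=\prod_jS_{y_j}$. The Lagrange inversion formula gives
\begin{equation}\label{Lag}
\tau(Y^k)=\frac1k\,[w^{k-1}]\left(\frac{1+w}{S_Y(w)}\right)^{k},
\end{equation}
where $[w^{k-1}]$ denotes the Taylor coefficient. For $k=2$, (\ref{Sest}) and (\ref{Lag}) give $\tau(Y^2)=1+\Sigma$.

Now put $\rho=1/(200(1+\Sigma))$. On the circle $|w|=\rho$, (\ref{Sest}) gives
$$\left|\frac{1+w}{S_Y(w)}\right|\leq(1+\rho)e^{3\Sigma\rho}\leq2.$$
Cauchy's estimate in (\ref{Lag}) yields $\tau(Y^k)\leq(2/\rho)^k$ for all $k$. Since $\tau$ is faithful, $\|Y\|_\infty=\lim_k\tau(Y^k)^{1/k}\leq2/\rho$. \hfill$\blacksquare$

\end{document}
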